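\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\Sph{\mathbb{S}}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Shadow boundaries and bisectors]{Shadow boundaries and the topology of bisectors in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horv\'ath conjectured that a bisector in an $n$-dimensional normed space is a topological hyperplane if and only if the corresponding shadow boundary of the unit ball is a topological sphere, and he proved this for $n=3$. We disprove the conjecture for every $n\ge4$. For a dense set of norms, all shadow boundaries are flat spheres while the bisectors in a prescribed countable set of directions are not locally connected. There are also $C^\infty$ counterexamples. Moreover, we show that bisectors homeomorphic to $\RR^{n-1}$ and shadow boundaries homeomorphic to $\Sph^{n-2}$ are always flat when $n\le4$ and may be wild when $n\ge5$.
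\end{abstract}

\maketitle

\section{Introduction}

Bisectors appear in the geometry of numbers, in characterizations of inner product spaces, and in the construction of Voronoi diagrams; see the survey \cite{MS}. They have been described completely in normed planes \cite{JS}, and for polyhedral norms they can be studied combinatorially \cite{JJ}. For a general norm, even their topology is a delicate matter. The purpose of this paper is to decide whether this topology is governed by the shadows of the unit ball.

Throughout, $n\ge 3$, $K\subset\RR^n$ is a convex body with $K=-K$, and $N$ is the norm with unit ball $K$. For $x\ne0$, the \emph{bisector} and the \emph{shadow boundary} associated to $x$ are
\begin{align*}
B(K,x)&:=\{z\in\RR^n: N(z-x)=N(z+x)\},\\
S(K,x)&:=\{z\in\partial K:(z+\RR x)\cap\inte K=\emptyset\}.
\end{align*}
Up to a dilation, both depend only on the \emph{direction} $\RR x$. We call $B(K,x)$ \emph{flat}, or a \emph{topological hyperplane}, if a homeomorphism of $\RR^n$ carries it onto a hyperplane. Likewise, $S(K,x)$ is a \emph{flat sphere} if a homeomorphism $\partial K\to\Sph^{n-1}$ carries it onto an equator.

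\subsection{The bisector conjecture}
Horv\'ath \cite{H1} proved that all bisectors of a strictly convex norm are topological hyperplanes, and that strict convexity is not necessary for this. In \cite{H2} he showed that $S(K,x)$ is the limit of the rescaled slices $\lambda^{-1}(\partial(\lambda K)\cap\partial(\lambda K+x))$ of the bisector of $0$ and $x$ as $\lambda\to\infty$. His conjecture (see \cite[\S1]{H3} and \cite[\S1]{HM}) is that
\begin{quote}
\emph{$B(K,x)$ is a topological hyperplane if and only if $S(K,x)$ is homeomorphic to $\Sph^{n-2}$.}
\end{quote}
The case $n=3$ was settled in \cite{H2}. The passage from bisectors to shadow boundaries in higher dimensions is the subject of \cite{H3}; nothing below depends on it. The converse, which would allow one to recognize well-behaved bisectors by illuminating the unit ball, is posed there as an open question. In \S\ref{counter} we answer it negatively in all the remaining dimensions. Let $n\ge4$.

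\begin{itemize}
\item{[Theorem \ref{smooth}]} There is a $C^\infty$ body $K$, whose boundary contains only one pair of maximal segments, such that every shadow boundary is a flat sphere and one bisector is not locally connected.

\vskip .1in

\item{[Theorem \ref{cones}]} Given a nonempty regular level set $Z$ of a smooth function on $\Sph^{n-3}$, there is a $C^\infty$ body $K$ such that every shadow boundary is a flat sphere and one bisector contains an open set homeomorphic to the product of $\RR^2$ and the open cone over $Z$.

\vskip .1in

\item{[Theorem \ref{dense}]} Given a countable set $E$ of directions, every symmetric convex body can be approximated by bodies whose shadow boundaries are all flat spheres and whose bisectors fail to be locally connected exactly in the directions of $E$.
\end{itemize}

\vskip .1in

In particular, the conjecture cannot be saved by assuming that the shadow boundary is a sphere in every direction, that it is embedded in the standard way, or that the norm is smooth.

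Here is the idea. On a line parallel to $x$, the shadow boundary records where the norm is minimal, whereas the bisector records where a chord of fixed length in the graph of the norm is horizontal. For a convex function of one variable these two locations can be moved independently. We show that any smooth, centrally symmetric family of convex functions with positive second derivative and minima in a fixed interval can be built into the boundary of a convex body, once each member is multiplied by a small positive weight (Theorem \ref{real}). The weight changes neither location. Near a boundary segment we then let the minima vary monotonically, which makes the shadow boundary flat, and let the chords oscillate.

The description of a shadow boundary as the zero set of a monotone partial derivative is used by Indrei and Nurbekyan \cite[\S2]{IN} for strictly convex bodies. Prescribing this zero set, with convexity supplied by a dominant quadratic term in the other variables, goes back at least to Kiselman \cite[Example 3.2]{Ki}; see also \cite[\S2.2]{IN}. Our construction prescribes the horizontal chords as well, and it allows the data to be discontinuous along boundary segments.

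\subsection{Flat and wild embeddings}
The second question raised in \cite[\S1]{H3} is whether bisectors and shadow boundaries which are manifolds can be embedded in a nonstandard way. The answer, obtained in \S\ref{embed}, depends on the dimension.

\begin{itemize}
\item{[Theorem \ref{tame}]} If $n\le4$, every bisector homeomorphic to $\RR^{n-1}$ and every shadow boundary homeomorphic to $\Sph^{n-2}$ is flat.

\vskip .1in

\item{[Theorem \ref{wild}]} If $n\ge5$, there are a $C^\infty$ body $K$ and a vector $x$ such that $B(K,x)$ is homeomorphic to $\RR^{n-1}$, $S(K,x)$ is homeomorphic to $\Sph^{n-2}$, and neither is flat.
\end{itemize}

\vskip .1in

We point out that \cite[Theorem 6]{H3} asserts flatness in all dimensions (we use the numbering of the arXiv version). The argument given there takes for granted that the closures of the complementary domains are cells. Theorem \ref{wild} shows that the assertion fails for $n\ge5$, and Theorem \ref{tame} supplies a proof for $n\le4$. A related taming theorem for $2$-spheres in $\RR^3$ with vertically connected interior is due to Cannon and Loveland \cite{CL}.

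\section{Shadow boundaries and bisectors as graphs}\label{graphs}

After a linear change of coordinates we may take $x=e_n$. We write points of $\RR^n$ as $(y,t)\in\RR^{n-1}\times\RR$, denote the Euclidean norm by $|\cdot|$, and regard $\Sph^{n-2}$ as the unit sphere of $\RR^{n-1}$. Set
\begin{align*}
I(y)&:=\{t: N(y,t)\le N(y,s)\text{ for all }s\in\RR\},\\
J(y)&:=\{t:N(y,t-1)=N(y,t+1)\}.
\end{align*}
The graph of $J$ is $B(K,e_n)$. The graph of $I$ is the cone $\Gamma(K,e_n)$, where
$$\Gamma(K,x):=\{\lambda z:\lambda\ge0,\ z\in S(K,x)\}.$$
We call this cone \emph{flat} if a positively homogeneous homeomorphism $\Psi$ of $\RR^n$ maps it onto a hyperplane. In that case $z\mapsto\Psi(z)/|\Psi(z)|$ shows that $S(K,x)$ is a flat sphere.

\begin{lemma}\label{fibers}
The maps $I$ and $J$ are locally bounded and have closed graphs, and their values are nonempty compact intervals. Let $I(y)=[a,b]$. If $b-a\ge2$, then $J(y)=[a+1,b-1]$; otherwise $J(y)$ is a single point of $[b-1,a+1]$. Moreover, $N(y,t+1)>N(y,t-1)$ if and only if $t>\max J(y)$.
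\end{lemma}

\begin{proof}
The function $N(y,\cdot)$ is convex and coercive. Hence it is minimal on a compact interval $[a,b]$, strictly decreasing to the left of $a$, and strictly increasing to the right of $b$. The difference $N(y,t+1)-N(y,t-1)$ is continuous and nondecreasing in $t$, and it takes both signs. If it vanishes, then either $[t-1,t+1]\subset[a,b]$ or $t-1<a\le b<t+1$. The second alternative requires $b-a<2$, and by strict monotonicity it occurs for at most one $t$. The graphs are closed because $N$ is continuous. Local boundedness follows from $N(y,t)\le N(y,0)$ for $t\in I(y)$.
\end{proof}

Consequently, $I$ and $J$ are continuous on every set on which they are single-valued. The next lemma is known for strictly convex bodies, cf.\ \cite[Theorem 2]{H1} and \cite[Theorem 2.4]{IN}.

\begin{lemma}\label{sharp}
If $\partial K$ contains no segment parallel to $x$, then $\Gamma(K,x)$ and $B(K,x)$ are flat.
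\end{lemma}

\begin{proof}
Let $x=e_n$. We have $I(0)=\{0\}$, and for $y\neq0$ a dilate of $\{y\}\times I(y)$ lies in $\partial K$. Thus $I$, and hence $J$, is a continuous function. The required homeomorphisms are $(y,t)\mapsto(y,t-I(y))$ and $(y,t)\mapsto(y,t-J(y))$.
\end{proof}

\begin{lemma}\label{local}
Let $K$ and $\tilde K$ be symmetric convex bodies which coincide in a neighborhood of a segment $\sigma$. Suppose that $\pm\sigma$ are the only maximal segments parallel to $x$ in $\partial K$, and also in $\partial\tilde K$. If $\Gamma(\tilde K,x)$ is flat, then so is $\Gamma(K,x)$.
\end{lemma}

\begin{proof}
Let $x=e_n$, so that $\sigma=\{y_0\}\times I(y_0)=\{y_0\}\times\tilde I(y_0)$ for some $y_0\neq0$. The two norms agree on an open set $O\supset\sigma$. By Lemma \ref{fibers}, both $\{y\}\times I(y)$ and $\{y\}\times\tilde I(y)$ lie in $O$ when $y$ is near $y_0$. Since local minima of convex functions are global, $I(y)=\tilde I(y)$ for such $y$.

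Off the line $\RR y_0$ both maps are single-valued. Put $d:=I-\tilde I$ there and $d:=0$ on $\RR y_0$. Then $d$ is positively homogeneous and vanishes near $\pm y_0$, so it is continuous. The homeomorphism $(y,t)\mapsto(y,t+d(y))$ maps $\Gamma(\tilde K,x)$ onto $\Gamma(K,x)$.
\end{proof}

We now construct bodies with prescribed minima and chords. An interval $[u-h,u+h]\subset(-1,1)$ is identified with a point of
$$Q:=\{(h,u):h>0,\ |u|+h<1\}.$$

\begin{theorem}\label{real}
Let $F=-F$ be a closed subset of $\Sph^{n-2}$, let $U:=\Sph^{n-2}\setminus F$, and let $R\ge2$. Suppose that $f\in C^\infty(U\times\RR)$ and $m:U\to[-1,1]$ satisfy
$$f\ge0,\qquad f_{tt}>0,\qquad f(\theta,m(\theta))=0,\qquad f(-\theta,-t)=f(\theta,t).$$
Then there is a symmetric convex body $K$ with $C^\infty$ boundary and the following properties.
\begin{itemize}
\item[(i)] The maximal segments in $\partial K$ are the sets $\{\theta\}\times[-1,1]$, $\theta\in F$.
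\item[(ii)] $S(K,e_n)=\{(\theta,m(\theta)):\theta\in U\}\cup(F\times[-1,1])$.
\item[(iii)] There is a homeomorphism from
$$G:=\{(\theta,h,u)\in\Sph^{n-2}\times Q:\ \theta\in F\text{ or }f(\theta,u-h)=f(\theta,u+h)\}$$
onto a relatively open subset of $B(K,e_n)$. For $\theta\in F$ it sends $(\theta,h,u)$ to $(\theta,u)/h$.
\item[(iv)] $K\supset\{(y,t):|y|\le1-1/R,\ |t|\le R\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose an even function $\psi\in C^\infty(\RR)$ with $\psi=0$ on $[-1,1]$, $\psi''>0$ elsewhere, and $\psi(R)\le 1/(2R)$. Take $T>R$ with $\psi(T)>1$, and let $W:=\{|y|\le2,\ |t|\le T\}$. Let $\chi$ be a smooth function with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Let $\omega_j\in C_c^\infty(U)$, $j\ge1$, be even functions without a common zero in $U$. Writing $\theta=y/|y|$, set
$$\eta_j(y):=\chi(|y|)\omega_j(\theta),\qquad g_j(y,t):=\eta_j(y)^2f(\theta,t).$$
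Extended by zero, each $g_j$ is smooth on $\RR^n$.

By compactness, there are $A_j,c_j>0$ such that on $W\cap(\operatorname{supp}\eta_j\times\RR)$,
$$\|D_y^2g_j\|\le A_j,\qquad|\nabla_y(\eta_j^2f_t)|\le A_j|\eta_j|,\qquad f_{tt}\ge c_j.$$
Therefore, for $\xi=(v,s)\in\RR^{n-1}\times\RR$ we have on $W$
\begin{align*}
D^2g_j[\xi,\xi]&\ge-A_j|v|^2-2A_j|\eta_j||s||v|+c_j\eta_j^2s^2\\
&\ge-\Big(A_j+\frac{2A_j^2}{c_j}\Big)|v|^2+\frac{c_j}2\eta_j^2s^2 .
\end{align*}
Pick $\varepsilon_j>0$ so small that
$$\sum_j\varepsilon_j\Big(A_j+\frac{2A_j^2}{c_j}\Big)\le1,\qquad\sum_j\varepsilon_j\|g_j\|_{C^j(W)}\le\frac1{2R}.$$
Then $P:=\sum_j\varepsilon_jg_j$ is smooth on $W$ and $0\le P\le1/(2R)\le\frac14$. For $|y|\ge\frac12$ we have
\begin{equation}\label{weight}
P(y,t)=\begin{cases}w(\theta)f(\theta,t),&\theta\in U,\\0,&\theta\in F,\end{cases}
\end{equation}
where $w:=\sum_j\varepsilon_j\omega_j^2$ is positive on $U$. The function
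$$\Phi(y,t):=|y|^2+\psi(t)+P(y,t)$$
is even and satisfies
\begin{equation}\label{hess}
D^2\Phi[\xi,\xi]\ge|v|^2+\Big(\psi''(t)+\frac12\sum_j\varepsilon_jc_j\eta_j(y)^2\Big)s^2 .
\end{equation}
Since $\Phi(0)=0$ and $\Phi>1$ on $\partial W$, the set $K:=\{z\in W:\Phi(z)\le1\}$ is a symmetric convex body with smooth boundary $\{\Phi=1\}$. On the set in (iv) we have $\Phi\le(1-1/R)^2+1/R\le1$, which proves (iv).

Consider a segment in $\partial K$. By \eqref{hess} it is parallel to $e_n$, and $\psi''$ and all the $\eta_j$ vanish on it. Thus $|t|\le1$ and $1=\Phi=|y|^2$ on the segment. It follows that all the $\omega_j$ vanish at $y$, that is, $y\in F$. Conversely, $F\times[-1,1]\subset\partial K$. This proves (i).

The body $K$ lies in the cylinder $\{|y|\le1\}$, and by \eqref{weight} it meets $\{|y|=1\}$ exactly in the set on the right side of (ii). This set projects onto $\Sph^{n-2}$, so the projection of $K$ to $\RR^{n-1}$ is the closed unit ball. Hence $S(K,e_n)=K\cap\{|y|=1\}$, which is (ii).

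Finally, if $(y,t)\in\partial K$ and $|t|<1$, then $|y|^2=1-P\ge\frac34$. Hence this part of $\partial K$ is parametrized by $(\rho(\theta,t)\theta,t)$, where $\rho(\theta,t):=\sqrt{1-P(\theta,t)}$. By \eqref{weight}, $G$ is the set on which $\rho(\theta,u-h)=\rho(\theta,u+h)$. For $(\theta,h,u)\in G$ put
$$z:=\big(\rho(\theta,u+h)\theta,u\big)/h.$$
Then $h(z\pm e_n)\in\partial K$, so $z\in B(K,e_n)$. The points obtained in this way are precisely those $z\in B(K,e_n)$ for which both $(z\pm e_n)/N(z\pm e_n)$ have last coordinate in $(-1,1)$. They form a relatively open set. The inverse map sends $z=(y,t)$ to $\theta=y/|y|$, $h=1/N(z+e_n)$, $u=ht$, and it is continuous. This proves (iii).
\end{proof}

\section{Singular bisectors with flat shadow boundaries}\label{counter}

In this section $n\ge4$. For $y\in\RR^{n-1}$ we write $y':=(y_2,\dots,y_{n-1})$ and $y'':=(y_3,\dots,y_{n-1})$. We apply Theorem \ref{real} with
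\begin{equation}\label{data}
F=\{\pm e_1\},\qquad m(\theta)=\frac{\theta_2}{|\theta'|},\qquad f(\theta,t)=p_{\beta(\theta)}\big(t-m(\theta)\big).
\end{equation}
Here $\beta\in C^\infty(U)$ is an odd function which remains to be chosen, and
$$p_b(s):=\int_0^s(s-r)e^{br}\,dr .$$
The hypotheses of the theorem hold, since $m$ is odd, $p_b(0)=p_b'(0)=0$, $p_b''>0$, and $p_{-b}(-s)=p_b(s)$. For $b\ne0$ we have $p_b(s)=(e^{bs}-1-bs)/b^2$. Thus the only solution $s$ of $p_b(s-h)=p_b(s+h)$ is
$$\tau(b,h):=-\frac1b\log\frac{\sinh(bh)}{bh},\qquad\tau(0,h):=0.$$
The function $\tau$ is smooth, and $\partial_b\tau(0,h)=-h^2/6$. The set in Theorem \ref{real}(iii) becomes
\begin{equation}\label{model}
G=\{(\theta,h,u):\ \theta=\pm e_1\ \text{ or }\ u=m(\theta)+\tau(\beta(\theta),h)\}.
\end{equation}
So the bisector depends on $\beta$, while $S(K,e_n)$ does not. We begin with the shadow boundaries, using Minty's parametrization of a monotone graph \cite{Mi}.

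\begin{lemma}\label{minty}
For every choice of $\beta$ and $R$, and every $x\ne0$, the cone $\Gamma(K,x)$ is flat.
\end{lemma}

\begin{proof}
By Theorem \ref{real}(i) and Lemma \ref{sharp}, only $\Gamma:=\Gamma(K,e_n)$ has to be considered. By Theorem \ref{real}(ii),
$$I(y)=\frac{|y|\,y_2}{|y'|}\quad\text{if }y'\ne0,\qquad I(y)=[-|y_1|,|y_1|]\quad\text{if }y'=0.$$
Fix $(y_1,y'')$ and regard $I$ as a map of $y_2$. If $y''\ne0$, it is a continuous odd function with the sign of $y_2$, and its square
$$y_2^2+\frac{y_1^2y_2^2}{y_2^2+|y''|^2}$$
increases for $y_2\ge0$. If $y''=0$, it equals $\operatorname{sgn}(y_2)(y_1^2+y_2^2)^{1/2}$ for $y_2\ne0$, and the jump at $y_2=0$ is filled in. In either case, $(y_2,t)\mapsto y_2+t$ maps its graph bijectively onto $\RR$.

Therefore $L(y,t):=(y_1,y_2+t,y'')$ restricts to a continuous bijection $\Gamma\to\RR^{n-1}$. This restriction is proper, because $\Gamma$ is closed and $y_2t\ge0$ on $\Gamma$. Hence it is a homeomorphism. In the linear coordinates $(L(y,t),t)$, the cone $\Gamma$ is thus the graph of a continuous, positively homogeneous function, and so it is flat.
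\end{proof}

\subsection{A smooth counterexample}

\begin{theorem}\label{smooth}
For $n\ge4$ there is a symmetric convex body $K\subset\RR^n$ with $C^\infty$ boundary such that every shadow boundary of $K$ is a flat sphere, while $B(K,e_n)$ is not locally connected. The only maximal segments in $\partial K$ are $\pm\sigma$, where $\sigma:=\{e_1\}\times[-1,1]$.
\end{theorem}

\begin{proof}
Let $\theta^k:=\cos(1/k)e_1+\sin(1/k)e_3$, $k\ge1$. Since $n\ge4$, these are points of $\Sph^{n-2}$. They converge to $e_1$, and $m(\theta^k)=0$. Choose pairwise disjoint closed spherical caps $D_k\subset U\cap\{\theta_1>0\}$ centered at $\theta^k$, with radii tending to zero, such that $|m|<1/k$ on $D_k$. The family $\{\pm D_k\}$ is locally finite in $U$. Hence there is an odd function $\beta\in C^\infty(U)$ with $\beta(\theta^k)=1$ and $\beta=0$ on $\partial D_k$ for all $k$. Let $K$ be given by Theorem \ref{real} for the data \eqref{data} and any $R\geq 2$. By Lemma \ref{minty} and Theorem \ref{real}, it remains to show that $G$ is not locally connected.

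Put $u_*:=\tau(1,\frac12)=-\log(2\sinh\frac12)\in(-\frac1{10},0)$. By \eqref{model}, the points $q_k:=(\theta^k,\frac12,u_*)$ and their limit $q:=(e_1,\frac12,u_*)$ lie in the relatively open set
$$V:=G\cap\{u<u_*/2\}.$$
A point of $G$ with $\theta\in\partial D_k$ satisfies $u=m(\theta)>-1/k$. For large $k$ it is therefore not in $V$. Thus $V\cap\{\theta\in D_k\}$ is both open and closed in $V$, and it contains $q_k$ but not $q$. So no connected subset of $V$ is a neighborhood of $q$.
\end{proof}

\begin{remark}\label{point}
We write $K^R$ for this body when the parameter $R$ matters. Local connectedness of $B(K^R,e_n)$ fails at $z_*:=2(e_1,u_*)$, and $(z_*\pm e_n)/2\in\sigma$.
\end{remark}

\begin{remark}
The same argument applies to the slice $G\cap\{h=\frac12\}$, which is homeomorphic to an open subset of $\partial K\cap(\partial K+e_n)$. The latter set is one of the general parameter spheres of \cite{H2,H3}. Contrary to the second assertion of \cite[Theorem 3(I)]{H3}, these sets need not be absolute neighborhood retracts when the shadow boundary is a sphere.
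\end{remark}

\subsection{Conical singularities}
Infinitely many oscillations are not needed to destroy the manifold property. For $Z\subset\Sph^{n-3}$, let $cZ:=\{s\varphi:0\le s<1,\ \varphi\in Z\}$ be the open cone over $Z$.

\begin{theorem}\label{cones}
Let $n\ge4$, let $0$ be a regular value of $g\in C^\infty(\Sph^{n-3})$, and suppose $Z:=g^{-1}(0)\neq\emptyset$. There is a symmetric convex body $K\subset\RR^n$ with $C^\infty$ boundary such that every shadow boundary of $K$ is a flat sphere, while an open subset of $B(K,e_n)$ is homeomorphic to $cZ\times\RR^2$.
\end{theorem}

\begin{proof}
Near $e_1$ we use $\theta'\in\RR^{n-2}$ as a coordinate on $\Sph^{n-2}$. We put $\varphi:=\theta'/|\theta'|\in\Sph^{n-3}$, so that $m$ is the first coordinate $\varphi_1$ of $\varphi$. Choose $\eta\in(0,1)$ so that $\tau(\cdot,\frac12)$ maps a neighborhood of $0$ diffeomorphically onto $(-\eta,\eta)$.

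The function $g$ takes both signs. After composing it with a diffeomorphism of $\Sph^{n-3}$, we may assume that $g(\varphi)\varphi_1>0$ whenever $|\varphi_1|\ge\eta/4$. Let $\zeta:\Sph^{n-3}\to[0,1]$ be smooth, with $\zeta=1$ for $|\varphi_1|\le\eta/4$ and $\zeta=0$ for $|\varphi_1|\ge\eta/2$. For small $\varepsilon>0$ the function
$$\mu:=\varepsilon\zeta g+(1-\zeta)\varphi_1$$
has $Z$ as its regular zero set and satisfies $|\mu-\varphi_1|<\eta$. Hence there is a smooth function $\beta_0$ on $\Sph^{n-3}$ with $\varphi_1+\tau(\beta_0(\varphi),\frac12)=\mu(\varphi)$. Take an odd $\beta\in C^\infty(U)$ with $\beta(\theta)=\beta_0(\varphi)$ near $e_1$, and let $K$ be the corresponding body. Its shadow boundaries are flat by Lemma \ref{minty}.

By \eqref{model}, near $(e_1,\frac12,0)$ the set $G$ consists of the points with $\theta'=0$ or with
$$\varphi\in Z_{h,u}:=\{\varphi:\varphi_1+\tau(\beta_0(\varphi),h)=u\}.$$
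Since $Z_{1/2,0}=Z$ is a compact regular level set, there are diffeomorphisms $\iota_{h,u}:Z\to Z_{h,u}$ depending smoothly on $(h,u)$ in a small open disc $\Delta$ about $(\frac12,0)$. For small $\delta>0$, the map
$$(s\varphi,h,u)\mapsto(\theta',h,u)=(\delta s\,\iota_{h,u}(\varphi),h,u)$$
is a homeomorphism of $cZ\times\Delta$ onto an open subset of $G$.
\end{proof}

For example, if $n=4$ and $Z$ consists of four points, then the bisector has four three-dimensional sheets meeting along a surface.

\subsection{Prescribing the singular directions}
By Lemma \ref{sharp}, the conjecture can fail only in the direction of a boundary segment. Such directions form a set of $\sigma$-finite $(n-2)$-dimensional Hausdorff measure \cite{ELR}. Nevertheless, the directions of failure may be dense.

\begin{theorem}\label{dense}
Let $n\ge4$, let $K_0\subset\RR^n$ be a symmetric convex body, let $\varepsilon\in(0,1)$, and let $E$ be a finite or countable set of directions. There is a symmetric convex body $K$ with $(1-\varepsilon)K_0\subset K\subset K_0$ such that
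\begin{itemize}
\item[(i)] $S(K,x)$ is a flat sphere for every $x\neq0$;
\item[(ii)] $B(K,x)$ is not locally connected if $\RR x\in E$, and it is a topological hyperplane otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
Adding a small multiple of the Euclidean norm to the norm $N_0$ of $K_0$ and decreasing $\varepsilon$, we may assume that $K_0$ is strictly convex. Let $\RR x_1,\RR x_2,\dots$ be the distinct elements of $E$.

We first choose, inductively, points $z_j\in S(K_0,x_j)$, linear functionals $\ell_j$ with
$$\ell_j(z_j)=\max_{K_0}\ell_j=1,\qquad\ell_j(x_j)=0,$$
and numbers $0<\delta_j<\varepsilon/(2j)$, so that the caps $\pm C_j$, where $C_j:=K_0\cap\{\ell_j\ge1-2\delta_j\}$, are pairwise disjoint. To see that this is possible, note that $S(K_0,x_j)$ is symmetric, and connected by Lemma \ref{sharp}. It is therefore not covered by the disjoint closed sets $\pm C_i$, $i<j$, and we take $z_j$ outside them. The functional $\ell_j$ is obtained by separating $z_j+\RR x_j$ from $\inte K_0$. By strict convexity, $C_j$ shrinks to $z_j$ as $\delta_j\to0$.

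Next fix $j$, and use linear coordinates in which $z_j=e_1$, $x_j=e_n$ and $\ell_j=y_1$. Let
$$A_j(y_1,y',t):=((1-\delta_j)y_1,My',\eta t),\qquad\sigma_j:=A_j\sigma .$$
For small $\eta>0$ we have $\sigma_j\subset\inte C_j$. For large $M$, the set
$$A_j^{-1}\big(K_0\cap\{|\ell_j|\le1-2\delta_j\}\big)$$
is a compact subset of $\{|y|<1\}$. By Theorem \ref{real}(iv) it lies in the body $K^R$ of Remark \ref{point} when $R$ is large. Thus $K_j:=A_jK^R$ satisfies
\begin{equation}\label{caps}
K_0\setminus(C_j\cup-C_j)\subset K_j,\qquad(1-2\delta_j)K_0\subset K_j .
\end{equation}
Define $K:=\bigcap_{j\ge0}K_j$. By \eqref{caps}, $(1-\varepsilon)K_0\subset K\subset K_0$ and $K\cap C_j=K_j\cap C_j$. In particular, $K$ and $K_j$ coincide near $\sigma_j$.

We claim that the $\pm\sigma_j$ are the only maximal segments in $\partial K$. If $N_j$ denotes the norm of $K_j$, then $N=\sup_{j\ge0}N_j$. This supremum is attained at each point, since $N_j\le N_0/(1-2\delta_j)$ and $\delta_j<1/(2j)$. Hence $\partial K\subset\bigcup_{j\ge0}\partial K_j$. A segment in $\partial K$ therefore has three points, and by convexity a subsegment, in a single $\partial K_j$. Then $j\ge1$, and the subsegment lies in $\sigma_j$ or $-\sigma_j$. Since $K$ and $K_j$ coincide near $\pm\sigma_j$, the whole segment lies there. This proves the claim.

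If $\RR x\notin E$, both assertions follow from Lemma \ref{sharp}. For $x=x_j$, the cone $\Gamma(K_j,x_j)$ is flat by Lemma \ref{minty}, so $\Gamma(K,x_j)$ is flat by Lemma \ref{local}. Finally, $N=N_j$ near $2\sigma_j$. By Remark \ref{point}, $B(K,A_je_n)$ coincides near $A_jz_*$ with $B(K_j,A_je_n)=A_jB(K^R,e_n)$, which is not locally connected at that point. As $A_je_n$ is a positive multiple of $x_j$, this proves (ii).
\end{proof}

\section{The embedding of bisectors and shadow boundaries}\label{embed}

Let $X$ be a closed subset of a manifold. Its complement is \emph{$1$-LC} at $q\in X$ if every neighborhood $O$ of $q$ contains a neighborhood $O'$ of $q$ such that all loops in $O'\setminus X$ are null-homotopic in $O\setminus X$. The complement of a flat hypersurface is $1$-LC at each of its points. We use the following converse.
\begin{quote}
\textbf{Flattening theorem.} \emph{Let $d\in\{3,4\}$, and let $\Sigma\subset\Sph^d$ be homeomorphic to $\Sph^{d-1}$. If the complement of $\Sigma$ is $1$-LC at every point of $\Sigma$, then a homeomorphism of $\Sph^d$ carries $\Sigma$ onto an equator.}
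\end{quote}
Local flatness of $\Sigma$ is due to Bing \cite{Bi} for $d=3$ and is contained in Freedman and Quinn \cite[Theorem 9.3A]{FQ} for $d=4$. The global statement then follows from Brown's theorems \cite{Br1,Br2}.

\subsection{Dimensions three and four}
The next lemma treats shadow boundaries and bisectors at the same time. The parameter $h$ is needed only for bisectors.

\begin{lemma}\label{planar}
Let $M$ be $\Sph^1$ or $\Sph^2$, and let $\Lambda$ be a point or the interval $(0,\infty)$. Let $X\subset M\times\Lambda\times\RR$ be the closed graph of a locally bounded map whose values are nonempty intervals $[a(\theta,h),b(\theta,h)]$. Assume that $b$ is $1$-Lipschitz in $h$ and that $X$ is a manifold of dimension $\dim M+\dim\Lambda$. Then sufficiently small loops in $X^+:=\{t>b(\theta,h)\}$ near a given point of $X$ contract in $X^+$ within any prescribed neighborhood of that point.
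\end{lemma}

\begin{proof}
Fix $(\theta_0,h_0,t_0)\in X$ and a small $\varepsilon>0$. Since $b$ is upper semicontinuous, the sets $L_c:=\{\theta:b(\theta,h_0)<t_0+c\}$ are open. We claim that if $\Delta$ is a sufficiently small open ball about $\theta_0$ in $M$, then
\begin{equation}\label{loops}
\text{every loop in }L_{\varepsilon/4}\cap\Delta\text{ contracts in }L_\varepsilon\cap\Delta .
\end{equation}
This is clear for $M=\Sph^1$, so let $M=\Sph^2$. A loop in a planar open set is homotopic to a polygonal loop, and hence to a product of conjugates of Jordan curves. It therefore suffices to show that, for small $\Delta$, the disc bounded in $\Delta$ by a Jordan curve in $L_{\varepsilon/4}\cap\Delta$ lies in $L_\varepsilon$.

If this fails, there are closed discs $\Delta_k$ converging to $\theta_0$ such that $\partial\Delta_k\subset L_{\varepsilon/4}$ and $\Delta_k\not\subset L_\varepsilon$. The part of $X$ over $\Delta_k\times\{h_0\}$ is compact and has connected fibers, so it is connected. It contains points with $t<t_0+\varepsilon/4$ and points with $t\ge t_0+\varepsilon$. Hence it contains a point $q_k$ with $t=t_0+\varepsilon/2$. These points converge to $q:=(\theta_0,h_0,t_0+\varepsilon/2)\in X$. Let $V$ be a connected open neighborhood of $q$ in $X$ on which
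$$|h-h_0|<\varepsilon/8,\qquad t>t_0+3\varepsilon/8 .$$
By the Lipschitz condition, no point of $V$ has $\theta\in\partial\Delta_k$. For large $k$ we have $q_k\in V$, so the projection of $V$ to $M$ lies in $\Delta_k$. Letting $k\to\infty$ gives $V\subset\{\theta_0\}\times\Lambda\times\RR$. This is impossible, since $V$ is a manifold of dimension $2+\dim\Lambda$. Thus \eqref{loops} holds.

Now consider a loop in $X^+$ along which $\theta\in\Delta$, $|h-h_0|<\varepsilon/8$ and $|t-t_0|<\varepsilon/8$. Its projection to $M$ lies in $L_{\varepsilon/4}$. Raise the loop to the height $t_0+\varepsilon$, move its $h$-coordinate linearly to $h_0$, and then contract it using \eqref{loops}. All three homotopies stay in $X^+$ and in the set where $\theta\in\Delta$, $|h-h_0|\le\varepsilon$ and $|t-t_0|\le\varepsilon$.
\end{proof}

\begin{theorem}\label{tame}
Let $n\in\{3,4\}$. If $S(K,x)$ is homeomorphic to $\Sph^{n-2}$, then it is a flat sphere. If $B(K,x)$ is homeomorphic to $\RR^{n-1}$, then it is a topological hyperplane.
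\end{theorem}

\begin{proof}
Let $x=e_n$. In both cases the complement is the disjoint union of an upper and a lower open set, and these are interchanged by $z\mapsto-z$. To verify the $1$-LC property it is therefore enough to consider loops in the upper one.

For $n=3$ the first assertion is the Schoenflies theorem. For $n=4$, radial projection identifies $\partial K\setminus\RR e_n$ with $\Sph^2\times\RR$, and $S(K,e_n)$ with the graph of $I$ over $\Sph^2$. The assertion follows from Lemma \ref{planar}, with $\Lambda$ a point, and the flattening theorem.

Now let $B:=B(K,e_n)$ be homeomorphic to $\RR^{n-1}$. As $B$ is closed, $\Sigma:=B\cup\{\infty\}$ is an $(n-1)$-sphere in $\RR^n\cup\{\infty\}$. We check that its complement is $1$-LC at every point. By Lemma \ref{fibers}, $J$ is a continuous function near $y=0$, which takes care of the origin, the only point of $B$ on $\RR e_n$.

Off the line $\RR e_n$ we use the coordinates $z=(\theta,t)/h$ with $\theta\in\Sph^{n-2}$ and $h>0$. Then $B$ becomes the graph of $hJ(\theta/h)=:[a(\theta,h),b(\theta,h)]$, and
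$$t>b(\theta,h)\iff N(\theta,t+h)>N(\theta,t-h).$$
Suppose $t>b(\theta,h)$, and put $\tilde t:=t+|\tilde h-h|$. Then $\tilde t\pm\tilde h\ge t\pm h$. The slope of a chord of a convex function is nondecreasing in both endpoints, so $\tilde t>b(\theta,\tilde h)$. Thus $b$ is $1$-Lipschitz in $h$, and Lemma \ref{planar} applies.

It remains to consider $\infty$. For $r>0$ let
$$O_r:=\{z:N(z+e_n)>\max\{N(z-e_n),r\}\}.$$
By convexity, $O_r$ is mapped into itself by translations by positive multiples of $e_n$. Given a loop in $O_r$, take a ball $D\subset\RR^{n-1}$ containing its projection. For large $T$ we have $D\times\{T\}\subset O_r$, so the loop can be raised to the height $T$ and contracted there. The sets $\{N(z+e_n)>r\}\cup\{\infty\}$ form a neighborhood basis at $\infty$, so the complement is $1$-LC at $\infty$.

By the flattening theorem, a homeomorphism $\RR^n\cup\{\infty\}\to\Sph^n$ carries $\Sigma$ onto an equator. Stereographic projection from the image of $\infty$ completes the proof.
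\end{proof}

\subsection{Theorem \ref{tame} is sharp}
Once $n\ge5$, the sphere $\Sph^{n-2}$ contains wild cells. We place the vertical segments over the boundary of such a cell. They can be absorbed into an interior collar, so they do not change the homeomorphism type, but they pass the wildness on to the embedding.

\begin{theorem}\label{wild}
For $n\ge5$ there is a symmetric convex body $K\subset\RR^n$ with $C^\infty$ boundary such that $B(K,e_n)$ is homeomorphic to $\RR^{n-1}$, $S(K,e_n)$ is homeomorphic to $\Sph^{n-2}$, and neither is flat.
\end{theorem}

\begin{proof}
Let $A\subset\RR^3$ be Alexander's horned ball \cite{Al}, a closed $3$-cell whose complement is not simply connected. By the flattening theorem, the complement of $\partial A$ fails to be $1$-LC at some point $q\in\partial A$. Identify $\RR^{n-2}$ with an open hemisphere of $\Sph^{n-2}$, and set
$$D:=A\times[-1,1]^{n-5},\qquad\theta_*:=(q,0),\qquad F:=\partial D\cup-\partial D .$$
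Then $D$ is a closed $(n-2)$-cell, and $\partial D$ is its boundary sphere. Let $\zeta:\Sph^{n-2}\to[0,1]$ be smooth, supported in the hemisphere, and equal to $1$ near $D$. Define $m:=\pm1$ on $\pm\inte D$, and $m(\theta):=\zeta(-\theta)-\zeta(\theta)$ outside $D\cup-D$. This is an odd smooth function on $U=\Sph^{n-2}\setminus F$, equal to $1$ inside $D$ and to $-1$ just outside $D$. Let $K$ be given by Theorem \ref{real} with $f(\theta,t)=(t-m(\theta))^2$. Write $B:=B(K,e_n)$ and $S:=S(K,e_n)$.

By Theorem \ref{real}(ii) and Lemma \ref{fibers}, $J(r\theta)=[1-r,r-1]$ if $\theta\in F$ and $r\ge1$. All other values of $J$ are single points, and
\begin{equation}\label{near}
|J(r\theta)-rm(\theta)|\le1\qquad\text{for }\theta\in U,\ r>0 .
\end{equation}
Let $y_0=r\theta_0$ with $\theta_0\in\partial D$ and $r>0$. As $y\to y_0$, every limit point of $J(y)$ lies in $J(y_0)$. Together with \eqref{near}, this gives
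\begin{equation}\label{limits}
J(y)\to\begin{cases}\max J(y_0)&\text{if }y/|y|\in\inte D,\\ \min J(y_0)&\text{if }y/|y|\notin D.\end{cases}
\end{equation}

Identifying $D$ with a round ball, we obtain a collar $c:\partial D\times[0,1]\to D$ with $c(\theta,0)=\theta$. Put $\kappa(r):=\max\{r-1,0\}/(2r)$. We define $\Pi:B\to\RR^{n-1}$ as follows. For $r>0$, $\theta\in\partial D$ and $0<s\le1$, let
\begin{equation}\label{collar}
\begin{aligned}
\Pi(r\theta,t)&:=r\,c\Big(\theta,\frac{t-\min J(r\theta)}{4r}\Big),\\
\Pi(r\,c(\theta,s),t)&:=r\,c\big(\theta,\kappa(r)+(1-\kappa(r))s\big).
\end{aligned}
\end{equation}
Over the opposite collar let $\Pi(z):=-\Pi(-z)$, and at all remaining points let $\Pi(y,t):=y$.

For fixed $r$ and $\theta$, the first line of \eqref{collar} covers the collar parameters in $[0,\kappa(r)]$ exactly once, and the second covers those in $(\kappa(r),1]$ exactly once. Hence $\Pi$ is a bijection. By \eqref{limits}, the top of a vertical segment over $\partial D$ is attached to the part of $B$ over the collar, and the bottom is attached to the part over the exterior of $D$. The formulas match at these points and at $s=1$. Thus $\Pi$ is continuous away from the origin. Since $|\Pi(y,t)|=|y|$ and $J$ is locally bounded, $\Pi$ is also continuous at the origin, and it is proper. Therefore $\Pi$ is a homeomorphism.

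The limits \eqref{limits} also hold with $I$ in place of $J$. So the same formulas, with $I$ in place of $J$, $r=1$ and $\kappa=\frac12$, define a homeomorphism $S\to\Sph^{n-2}$.

Finally, by \eqref{near}, the set $B$ coincides near $(2\theta_*,0)$ with $\{(r\theta,t):\theta\in\partial D\}$. Hence the pair $(\RR^n,B)$ near this point is homeomorphic to the pair $(\RR^3,\partial A)\times\RR^{n-3}$ near $(q,0)$. Similarly, radial projection to $\Sph^{n-2}\times\RR$ shows that $(\partial K,S)$ near $(\theta_*,0)$ is homeomorphic to $(\RR^3,\partial A)\times\RR^{n-4}$ near $(q,0)$. A small null-homotopy in the complement of either product projects to a small null-homotopy in $\RR^3\setminus\partial A$. By the choice of $q$, the complements of $B$ and $S$ are therefore not $1$-LC at these points, and neither set is flat.
\end{proof}

\end{document}
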